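\documentclass[a4paper,10pt]{article}
\usepackage[a4paper, total={426pt, 674pt}]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the optimality of the ball for the clamped plate under a condition on critical values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Rayleigh Conjecture for the clamped plate has been known in dimensions $2$ and $3$ since 1995, and proofs in dimensions $4$ and $5$ have just appeared. For $4\leq d\leq 9$, Leylekian showed that a $C^4$ optimal shape is a ball provided that the only critical values of its first eigenfunction are the extremal ones. We give a short proof of this theorem, valid in every dimension $d\geq2$. Flipping part of the graph of the eigenfunction across its maximum level produces a nonnegative function, to which a single symmetrisation applies. No two-ball problem, Bessel function or numerical computation is needed.
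\end{abstract}

\section{Introduction}

This paper deals with the lowest eigenvalue of a clamped plate. Given a bounded open set $\Omega\subseteq\R^d$, $d\geq 2$, with outward unit normal $n$, the vibration modes are the nonzero solutions $u\in H_0^2(\Omega)$ of
\[
\left\{
\begin{array}{rcll}
\Delta^2u&=&\Gamma u&\text{in }\Omega,\\
u=\partial_nu&=&0&\text{on }\partial\Omega.
\end{array}
\right.
\]
The lowest eigenvalue is
\begin{equation}\label{eq:quotient}
\Gamma(\Omega)=\min_{u\in H_0^2(\Omega)\setminus\{0\}}\frac{\int_\Omega(\Delta u)^2}{\int_\Omega u^2},
\end{equation}
and the minimisers are called first eigenfunctions. Writing $|\cdot|$ for the Lebesgue measure, Rayleigh's prediction reads as follows.

\begin{conjecture}
If\/ $\Omega\subseteq\R^d$ is bounded and open and $B$ is a ball of the same volume, then $\Gamma(\Omega)\geq\Gamma(B)$. Equality occurs only for balls, up to sets of zero $H^2$-capacity.
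\end{conjecture}

The difficulty is that first eigenfunctions may change sign. Szeg\H{o} \cite{Sze50} settled the case in which they do not, and Mohr \cite{Moh75} studied regular planar minimisers through their optimality conditions. Talenti \cite{Tal81} applied his comparison principle \cite{Tal76} to the positive and negative parts separately, which leads to a problem posed on two balls. Along this route the conjecture was proved by Nadirashvili \cite{Nad95} for $d=2$ and by Ashbaugh and Benguria \cite{AB95} for $d=2,3$, while Ashbaugh and Laugesen \cite{AL96} showed that the two-ball bound is not sharp for $d\geq4$. A simpler planar proof is due to Bucur and Laugesen \cite{BL26}. Very recently, Suragan \cite{Sur26} and Dai, Sun and Zhang \cite{DSZ26} obtained the cases $d=4,5$ by comparing $\Gamma(\Omega)$ with the first eigenvalue of the Dirichlet Laplacian. The proof in \cite{Sur26} rests on delicate estimates of Bessel functions, and its key inequality fails for $d=6$. To our knowledge, the conjecture is open for $d\geq6$.

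We are concerned with a conditional result of Leylekian \cite{Ley23b}, which has two hypotheses. The first is that $\Omega$ is a $C^4$ \emph{optimal shape}, that is, a $C^4$ solution of
\begin{equation}\label{eq:pb}
\min\{\Gamma(\Omega):\Omega\subseteq\R^d\text{ bounded and open, }|\Omega|=c\}
\end{equation}
for some $c>0$. The second is that a first eigenfunction $u$ satisfies
\begin{equation}\label{U}\tag{U}
x\in\Omega\text{ and }\nabla u(x)=0\quad\Longrightarrow\quad u(x)\in\Big\{\min_{\overline\Omega}u,\ \max_{\overline\Omega}u\Big\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $d\geq2$, let\/ $\Omega$ be a $C^4$ optimal shape for \eqref{eq:pb}, and let $B$ be a ball with $|B|=|\Omega|$. If some first eigenfunction on $\Omega$ satisfies \eqref{U}, then
\[
\Gamma(\Omega)\geq\Gamma(B),
\]
with equality if and only if\/ $\Omega$ is a ball.
\end{theorem}

\begin{remark}
Since $\Omega$ is optimal, equality does hold, so $\Omega$ is a ball. For $4\leq d\leq9$, this is \cite[Theorem 1]{Ley23b}. The proof given there goes through an asymmetric two-ball problem, which is solved by an analysis of Bessel functions and a numerical verification in each dimension. The restriction on $d$ disappears with that step.
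\end{remark}

The idea of our proof is to remove the sign change before symmetrising. In section \ref{sec:sign} we show that $u$ may be assumed positive near the outer boundary of $\Omega$. In section \ref{sec:flip} we deduce from \eqref{U} that the set where $u$ reaches its maximum $M$ separates $\{u<0\}$ from infinity. As $\nabla u$ vanishes on that set, we can replace $u$ by $2M-u$ in the region it encloses without creating a kink. The new function $w$ satisfies $w\geq|u|$ and $|\Delta w|=|\Delta u|$. It may fail to vanish in the holes of $\Omega$, but it is constant there, and in section \ref{sec:talenti} we check that the argument of Szeg\H{o} and Talenti tolerates this. Section \ref{sec:proof} concludes.

\begin{remark}
Several ingredients have earlier sources. The optimality condition and its consequence on the sign of $u$ are in \cite{Moh75,Ley23a,Ley23b}. Leylekian also used a gradient flow to carry the nodal geometry to higher levels, and observed that it reaches the maximum set \cite[section 4]{Ley23b}. Our version of this step is the deformation argument behind the mountain pass theorem \cite{AR73}. Graph flipping was used for radial functions by Nadirashvili \cite[(3.12)]{Nad95}; see also \cite[section 2.1]{Ley26}. The new point is that \eqref{U} allows one to flip the eigenfunction itself, on $\Omega$. No result specific to these papers is assumed below. We use only elliptic regularity, the theorems of Jordan--Brouwer and Sard, the isoperimetric inequality, and elementary properties of rearrangements.
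\end{remark}

\section{Optimality condition and sign of an eigenfunction near the outer boundary}\label{sec:sign}

In this section and the next, $\Omega$ is a $C^4$ optimal shape, $\Gamma=\Gamma(\Omega)$, and $u$ is a first eigenfunction with $\int_\Omega u^2=1$. By elliptic regularity \cite[Theorem 2.20]{GGS10} and the usual bootstrap, $u\in W^{4,p}(\Omega)$ for all $p<\infty$, hence $u\in C^3(\overline\Omega)$. Moreover, $u$ is real analytic in $\Omega$. We extend $u$ by zero outside $\Omega$. Since $u$ and $\nabla u$ vanish on $\partial\Omega$, the extension belongs to $C^{1,1}(\R^d)$. Second derivatives on $\partial\Omega$ are always taken from the inside, and there $D^2u=(\Delta u)\,n\otimes n$.

\begin{lemma}\label{lem:optimality}
We have $(\Delta u)^2=4\Gamma/(d|\Omega|)$ on $\partial\Omega$, and $\Omega$ is connected.
\end{lemma}

\begin{proof}
Let $X\in C_c^\infty(\R^d,\R^d)$. For small $|t|$, set $\Omega_t=(\mathrm{id}+tX)(\Omega)$, $u_t=u\circ(\mathrm{id}+tX)^{-1}\in H_0^2(\Omega_t)$, and
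\[
E(t)=\int_{\Omega_t}\big((\Delta u_t)^2-\Gamma u_t^2\big).
\]
By scaling, $\Omega$ minimises $\omega\mapsto|\omega|^{4/d}\Gamma(\omega)$ among all bounded open sets. In view of \eqref{eq:quotient}, the function $t\mapsto|\Omega_t|^{4/d}\big(\Gamma+E(t)/\int_{\Omega_t}u_t^2\big)$ is therefore minimal at $t=0$. As $E(0)=0$, this gives
\[
\frac{4\Gamma}{d|\Omega|}\int_{\partial\Omega}X\cdot n+E'(0)=0.
\]
The function $\varphi=\partial_tu_t|_{t=0}=-X\cdot\nabla u$ satisfies $\varphi=0$ and $\partial_n\varphi=-(\Delta u)X\cdot n$ on $\partial\Omega$. Differentiating $E$, and then using Green's formula with $\Delta^2u=\Gamma u$, we find
\begin{align*}
E'(0)&=\int_{\partial\Omega}(\Delta u)^2X\cdot n+2\int_\Omega(\Delta u\,\Delta\varphi-\Gamma u\varphi)\\
&=\int_{\partial\Omega}(\Delta u)^2X\cdot n+2\int_{\partial\Omega}\Delta u\,\partial_n\varphi=-\int_{\partial\Omega}(\Delta u)^2X\cdot n.
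\end{align*}
Since $X$ is arbitrary, the first claim follows. In particular, no first eigenfunction vanishes identically on a component of $\Omega$. But if $\Omega$ were disconnected, multiplying $u$ by the indicator function of one component would produce such an eigenfunction.
\end{proof}

In the next statement, $W$ is the set $\Omega$ with its holes filled in.

\begin{proposition}\label{prop:collar}
Up to replacing $u$ by $-u$, there are a bounded open set $W\supseteq\Omega$ and $\varepsilon>0$ such that
\begin{equation}\label{eq:collar}
u(x)>0\qquad\text{whenever }x\in W\text{ and }\dist(x,\partial W)\leq\varepsilon.
\end{equation}
\end{proposition}

\begin{proof}
Let $x_0$ be a point of $\overline\Omega$ of largest norm, and let $\Sigma$ be the component of $\partial\Omega$ containing it. By the Jordan--Brouwer theorem (see \cite{Lim88}), the complement of the compact connected hypersurface $\Sigma$ has exactly two components, both with boundary $\Sigma$. Let $W$ be the bounded one. The ray $\{\lambda x_0:\lambda>1\}$ avoids $\overline\Omega$, so near $x_0$ the side of $\Sigma$ that lies in $W$ is the one occupied by $\Omega$. Since $\Omega$ is connected and does not meet $\Sigma$, we get $\Omega\subseteq W$, and the two sets coincide near $\Sigma$.

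By Lemma \ref{lem:optimality}, we may choose the sign of $u$ so that $\Delta u$ equals a constant $\alpha>0$ on $\Sigma$. Taylor's formula gives $u(x-sn(x))=\frac\alpha2s^2+O(s^3)$ as $s\downarrow0$, uniformly in $x\in\Sigma$, and \eqref{eq:collar} follows.
\end{proof}

\section{Flipping the eigenfunction}\label{sec:flip}

We fix the sign of $u$ as in Proposition \ref{prop:collar} and assume \eqref{U}, which is not affected by this choice. Let $M=\max u>0$. The open set $\{u<M\}\subseteq\R^d$ has compact complement, so it has exactly one unbounded component, which we call $G$.

\begin{lemma}\label{lem:separation}
We have $u\geq0$ in $G$.
\end{lemma}

\begin{proof}
Suppose that $u(p)<0$ for some $p\in G$, and join $p$ to a point $q\notin W$ by a path $\gamma$ in $G$. By \eqref{eq:collar}, we have $p\in W$ and $\dist(p,\partial W)>\varepsilon$. Hence every path from $p$ to $q$ meets the compact set
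\[
S=\{x\in W:\dist(x,\partial W)=\varepsilon\}.
\]
Let $\delta=\min_Su$ and $b=\max_\gamma u$, so that $0<\delta\leq b<M$. By \eqref{U}, there is $\eta>0$ such that $|\nabla u|\geq\eta$ on the compact set $\{\delta\leq u\leq b\}$.

Let $\psi_\tau$ be the flow of the compactly supported Lipschitz vector field $-u_+\nabla u$, where $u_+=\max(u,0)$. It fixes $p$ and $q$. Along its trajectories, $u$ has derivative $-u_+|\nabla u|^2\leq 0$, and this derivative is at most $-\delta\eta^2$ as long as $\delta\leq u\leq b$. For large $\tau$, the path $\psi_\tau\circ\gamma$ thus joins $p$ to $q$ within $\{u<\delta\}$. It then avoids $S$, a contradiction.
\end{proof}

We now define
\begin{equation}\label{eq:w}
w=\begin{cases}u&\text{in }G,\\ 2M-u&\text{in }\R^d\setminus G.\end{cases}
\end{equation}
Let us say that a level $t>0$ is \emph{regular} if $\{w=t\}\subseteq\Omega$ and $w$ is smooth, with $\nabla w\neq0$, in a neighbourhood of $\{w=t\}$.

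\begin{proposition}\label{prop:flip}
The function $w$ belongs to $C^{1,1}(\R^d)$, has compact support, and satisfies
\[
w\geq|u|,\qquad|\Delta w|=|\Delta u|\quad\text{a.e. in }\R^d.
\]
Moreover, almost every level $t>0$ is regular.
\end{proposition}

\begin{proof}
The support is compact because $\R^d\setminus G$ is bounded. In $G$, Lemma \ref{lem:separation} gives $w=|u|$. Outside $G$, we have $2M-u\geq|u|$ because $u\leq M$ and $M>0$.

On $\partial G$ we have $u=M$, hence $\nabla u=0$, so the two expressions in \eqref{eq:w} agree there to first order. Thus $w$ is $C^1$, with $\nabla w=\nabla u$ in $G$ and $\nabla w=-\nabla u$ elsewhere. Splitting any segment from $G$ to its complement at a point of $\partial G$, we see that $\nabla w$ is Lipschitz. The set $\partial G\subseteq\{u=M\}$ is negligible, since $u$ is analytic and nonconstant in the connected set $\Omega$. Therefore $|\Delta w|=|\Delta u|$ almost everywhere.

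Finally, $w$ takes only the values $0$ and $2M$ outside $\Omega$, and the value $M$ on $\partial G$. Every other level set lies in $\Omega\setminus\partial G$, where $w$ is locally equal to $u$ or to $2M-u$. Sard's theorem, applied to $u$ in $\Omega$, gives the last claim.
\end{proof}

\section{Talenti's comparison in the presence of holes}\label{sec:talenti}

For $w\in H_0^2(\Omega)$, the following inequality is the classical one of Szeg\H{o} and Talenti \cite{Sze50,Tal81}. We follow the standard proof \cite{Tal76,Kes06}, with one change: volumes are measured inside $\Omega$ only. This is harmless, because the perimeter of a ball increases with its volume.

\begin{proposition}\label{prop:talenti}
Let\/ $\Omega\subseteq\R^d$ be any bounded open set and $B$ a ball with $|B|=|\Omega|$. Let $w\in C^{1,1}(\R^d)$ be nonnegative, compactly supported and not identically zero. Assume that $\Delta w=0$ a.e. outside $\Omega$, and that almost every level $t>0$ is regular. Then
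\begin{equation}\label{eq:talenti}
\int_\Omega(\Delta w)^2\geq\Gamma(B)\int_\Omega w^2.
\end{equation}
In case of equality, $\{w>0\}$ is a ball and $|\{w>0\}\setminus\Omega|=0$.
\end{proposition}

\begin{proof}
Let $f^*:(0,|\Omega|)\to\R$ be the nonincreasing function equimeasurable with the bounded, signed function $f=-\Delta w|_\Omega$. Let $P(s)$ be the perimeter of a ball of volume $s$, and set
\[
F(s)=\int_0^sf^*,\qquad V(s)=\int_s^{|\Omega|}\frac{F(\sigma)}{P(\sigma)^2}\,d\sigma\qquad(0\leq s\leq|\Omega|).
\]
Note that $F(|\Omega|)=-\int_{\R^d}\Delta w=0$. As $F$ is concave and not identically zero, it is positive on $(0,|\Omega|)$, so $V$ is strictly decreasing.

Centre $B$ at the origin and define $v(x)=V(s)$ in $B$, where $s$ is the volume of the ball of radius $|x|$. Then $\partial_rv=-F(s)/P(s)$ and $-\Delta v=f^*(s)$. In particular $v\in H^2(B)$, and both $v$ and $\nabla v$ vanish on $\partial B$. Hence $v\in H_0^2(B)$ and
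\begin{equation}\label{eq:v}
\int_\Omega(\Delta w)^2=\int_B(\Delta v)^2\geq\Gamma(B)\int_Bv^2.
\end{equation}

It remains to compare $v$ with $w$. Let $\mu(t)=|\{w>t\}\cap\Omega|$, and let $t\in(0,\max w)$ be a regular level. By the coarea formula, $\mu$ is $C^1$ near $t$, with $-\mu'(t)=\int_{\{w=t\}}|\nabla w|^{-1}$. The divergence theorem and the definition of $f^*$ give
\[
\int_{\{w=t\}}|\nabla w|=-\int_{\{w>t\}}\Delta w=\int_{\{w>t\}\cap\Omega}f\leq F(\mu(t)).
\]
Using in turn the monotonicity of $P$, the isoperimetric inequality and the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:chain}
P(\mu(t))^2\leq P\big(|\{w>t\}|\big)^2\leq\mathcal H^{d-1}\big(\{w=t\}\big)^2\leq-\mu'(t)F(\mu(t)).
\end{equation}
So the nonnegative nondecreasing function $h=V\circ\mu$ satisfies $h'\geq1$ almost everywhere in $(0,\max w)$, whence $h(t)\geq t$ on this interval. Since $V$ is continuous and strictly decreasing, it follows that $|\{v>t\}|\geq\mu(t)$, with strict inequality if $h(t)>t$. Integrating against $2t\,dt$ yields $\int_Bv^2\geq\int_\Omega w^2$, which together with \eqref{eq:v} proves \eqref{eq:talenti}.

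If \eqref{eq:talenti} is an equality, then $h(t)=t$ for almost every $t\in(0,\max w)$. At each regular level in this interval we then have $h'(t)=1$, so all the terms of \eqref{eq:chain} are equal. The first equality gives $|\{w>t\}\setminus\Omega|=0$. The second shows that the smooth open set $\{w>t\}$ is a ball. We conclude by letting $t\downarrow0$, as a bounded increasing union of balls is a ball.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and final remarks}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u$ be a normalised first eigenfunction satisfying \eqref{U}, with the sign given by Proposition \ref{prop:collar}, and define $w$ by \eqref{eq:w}. By Proposition \ref{prop:flip}, $w$ satisfies the hypotheses of Proposition \ref{prop:talenti}, and
\[
\Gamma(\Omega)=\int_\Omega(\Delta u)^2=\int_\Omega(\Delta w)^2\geq\Gamma(B)\int_\Omega w^2\geq\Gamma(B)\int_\Omega u^2=\Gamma(B).
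\]
If $\Gamma(\Omega)=\Gamma(B)$, then $B'=\{w>0\}$ is a ball with $|B'\setminus\Omega|=0$. We also have $|\Omega\setminus B'|=0$, because $w\geq|u|$ and the analytic function $u$ is nonzero almost everywhere in $\Omega$. The open sets $\Omega$ and $B'$ therefore have the same closure. Each is the interior of its closure, so $\Omega=B'$. The converse is obvious.
\end{proof}

The optimality of $\Omega$ served only to prove that $\Omega$ is connected and that \eqref{eq:collar} holds. Condition \eqref{U} was used once, in Lemma \ref{lem:separation}, and only for levels between $0$ and $M$. The conclusion of Theorem \ref{thm:main} therefore holds for every bounded connected $C^4$ open set, optimal or not, having a first eigenfunction that is positive near the outer boundary and has no critical value in $(0,\max u)$.

The method does not remove \eqref{U} altogether. If the path in Lemma \ref{lem:separation} is stopped by a saddle point at a level below $M$, the gradient need not vanish on the whole of that level set, and flipping there leaves $H^2$. As in \cite{Ley23b}, the existence of a $C^4$ optimal shape also remains a hypothesis.

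\end{document}
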